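\documentclass[prb,twocolumn,tightenlines,floatfix]{revtex4}

\begin{document}

\title{Coherent Reversal of Nuclear Polarization by a Modulated Spin-Polarized Current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that modulating the injection current of a ferromagnet-semiconductor heterostructure can reverse the nuclear polarization completely. The response of the electrons to the nuclear field is retained to all orders. A uniformly coupled isotope can be reversed if and only if its field lies below a threshold, which is found in closed form together with the minimum injected charge. Several isotopes can compensate one another, so that only the excess of the strongest over the rest must meet the threshold. In a square quantum well, the current alone can reverse a chosen isotope at a chosen distance from the center. A sharp condition on the field of a single layer suffices, however large the total nuclear field. These results apply on times shorter than the nuclear dephasing time.
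\end{abstract}

\maketitle

Electrical control of nuclear spins in a semiconductor requires a way to rotate them as well as a way to polarize them. A spin-polarized current provides the polarization,\cite{StrandPRL,Chan} and Strand {\it et al.}\cite{StrandAPL} found that modulating the same current at the nuclear magnetic resonance (NMR) frequency depolarizes one isotope of a GaAs quantum well (QW). The effect was later traced to the Knight field of the electrons.\cite{StrandPRB} It is incoherent, and their square well offered none of the spatial control available in gated parabolic wells.\cite{Poggio} Rabi oscillations have since been observed in spin injection devices\cite{Uemura} and Knight shifts have been used to resolve position,\cite{Makhonin} in both cases with an AC magnetic field. The theory of modulated spin pumping\cite{Kalevich} has recently been extended to strong Knight fields by Kavokin,\cite{Kavokin} who treats the steady state and retains the longitudinal nuclear field. Coherent rotation by a Knight field has been analyzed for single dopants,\cite{Boross} and there are general control theorems for ensembles of independent spins driven by fields of either sign.\cite{Ensemble} A polarized heterostructure differs in two ways. The current has only one sign, and the nuclei, once tilted, depolarize and redirect the electrons that are supposed to drive them.

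In this letter we show that the current can nevertheless reverse the nuclear polarization, with selectivity in both isotope and depth. We first obtain limits that hold for every waveform, including a threshold above which reversal is impossible. We then construct waveforms that work up to this threshold and find the minimum charge for one isotope. Finally, we show that the variation of the hyperfine coupling across a square well removes the restriction on the total nuclear field. The results are analytical and are derived within the standard mean-field description of the coupled spins.\cite{OO,StrandPRB}

Each injected electron carries an average spin $S_0{\bf s}_0$, with ${\bf s}_0=(\sin\theta,0,\cos\theta)$. The $z$ axis is collinear with the applied field, and $0<\theta<\pi/2$. The only control is the injected spin flux $u(t)\ge0$, equal to $S_0$ times the electron flux, and $q=\int u\,dt$ measures the injected charge. We sort the nuclei into groups, one for each isotope $\alpha$ and each value of the electron density $|\psi|^2$ at the nuclear site. Group $j$ has sheet spin density $J_j{\bf n}_j$, where $|{\bf n}_j|=1$, and coupling $k_j=A_\alpha v_0|\psi_j|^2T_s/\hbar>0$. Here $A_\alpha$ is the hyperfine constant, $v_0$ is the volume of a primitive cell, and $T_s$ is the electron spin lifetime, which we take to be independent of the current. Since $T_s$ is much shorter than any nuclear time, the electron spin density follows the nuclei and equals $uT_s{\bf s}$, with
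\begin{eqnarray}
{\bf s}&=&{\bf s}_0+{\bf w}\times{\bf s},\label{hanle}\\
d{\bf n}_j/dt&=&(\omega_\alpha\hat{\bf z}+k_ju\,{\bf s})\times{\bf n}_j.\label{bloch}
\end{eqnarray}
The total field ${\bf w}=h\hat{\bf z}+{\bf a}$ is measured in units of the Hanle width $B_{1/2}=\hbar/g^*\mu_BT_s$. It consists of the applied field $h$, of either sign, and the nuclear field ${\bf a}=\sum_ja_j{\bf n}_j$, where $a_j=k_jJ_j$. The Larmor frequencies $\omega_\alpha$ are assumed to be rationally independent. Nuclear dephasing and relaxation are omitted for now.

After dynamic polarization, every ${\bf n}_j$ points along $+\hat{\bf z}$. We say that a set of groups can be reversed if a waveform of finite charge brings them arbitrarily close to $-\hat{\bf z}$ and leaves the others arbitrarily close to $+\hat{\bf z}$. Errors are measured by $\sum_ja_j|\delta{\bf n}_j|$.

The torque on the nuclei can be found exactly. We write $V_+=V_x+iV_y$ for any vector and define $\zeta_j=a_jn_{j+}/(w_z-i)$ and $\zeta=\sum_j\zeta_j$. The solution of Eq.~(\ref{hanle}) is
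\begin{equation}
s_z=\frac{\cos\theta+\sin\theta\,{\rm Re}\,\zeta}{1+|\zeta|^2},\qquad
s_+=\frac{i\sin\theta+a_+s_z}{w_z+i}.\label{spin}
\end{equation}
By Eq.~(\ref{bloch}), the torque $\tau_j=d(J_jn_{jz})/dq$ equals ${\rm Im}(s_+^*a_jn_{j+})$, or
\begin{equation}
\tau_j=-\sin\theta\,{\rm Re}\,\zeta_j+s_z\,{\rm Im}[(w_z+i)\zeta^*\zeta_j].\label{torque}
\end{equation}
The total nuclear spin $J_z=\sum_jJ_jn_{jz}$ therefore obeys
\begin{equation}
\frac{dJ_z}{dq}=\frac{|\zeta|^2\cos\theta-\sin\theta\,{\rm Re}\,\zeta}{1+|\zeta|^2}.\label{total}
\end{equation}
The second term depends on the Larmor phase and is the resonant drive. The first always restores the polarization. It is a spin-transfer torque,\cite{Slonczewski} and its counterpart is known in alkali--noble-gas mixtures.\cite{Kornack}

Setting $|\zeta|=\tan y$, we see that the right side of Eq.~(\ref{total}) is at least $\sin y\sin(y-\theta)\ge-\sin^2(\theta/2)$. Thus no waveform removes more than $S_0\sin^2(\theta/2)$ of nuclear spin per electron, and none removes any while $|\zeta|\ge\tan\theta$. This condition can be tested with the identity
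\begin{eqnarray}
\lefteqn{(1+w_z^2)(|\zeta|^2-\tan^2\theta)}\nonumber\\
&&=|{\bf a}|^2-a_c^2-\frac{(a_z+h\sin^2\theta)^2}{\cos^2\theta},\label{identity}
\end{eqnarray}
which follows by completing the square in $a_z$, and in which
\begin{equation}
a_c=\sqrt{\tan^2\theta+h^2\sin^2\theta}.\label{ac}
\end{equation}

We consider first a uniform electron density, so that there is one group per isotope. Let $a_1$ be the largest of the $a_j$, and let $a_*=\max(0,\,a_1-\sum_{j>1}a_j)$ be its excess over the rest. We will show that {\it any set of isotopes can be reversed if}
\begin{equation}
a_*<a_c.\label{criterion}
\end{equation}
Conversely, {\it no waveform reverses all of them if}
\begin{equation}
a_*^2\ge a_c^2+D^2/\cos^2\theta,\label{nogo}
\end{equation}
where $D=\sum_j|k_j-k_0|J_j$ and $k_0>0$ may be chosen freely. For equal couplings we can take $D=0$. Equation~(\ref{criterion}) is then necessary and sufficient, as it is in particular for a single isotope. For unequal couplings we leave the range between the two conditions undecided.

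To prove the converse, assume Eq.~(\ref{nogo}) and put $X=k_0J_z+h\sin^2\theta$. At all times $|{\bf a}|\ge a_*$ and $|a_z+h\sin^2\theta|\le|X|+D$, so that Eq.~(\ref{identity}) gives $\tan^2\theta-|\zeta|^2\le(X^2+2D|X|)/\cos^2\theta$. Equation~(\ref{total}) implies $dJ_z/dq\ge-\max(0,\tan^2\theta-|\zeta|^2)$, and hence
\begin{equation}
dX/dq\ge-k_0(X^2+2D|X|)/\cos^2\theta.
\end{equation}
A positive $X$ therefore cannot reach zero at finite $q$. On the other hand, the Cauchy-Schwarz inequality gives
\[
D+|h|\sin^2\theta\le\left(\frac{D^2}{\cos^2\theta}+h^2\sin^2\theta\right)^{1/2}<a_*.
\]
Since $k_0\sum_jJ_j\ge a_*-D$, we have $X>0$ in the initial state and $X<0$ in the reversed state. Reversal is thus impossible.

For one isotope, this limit survives the addition of a transverse Bloch relaxation term to Eq.~(\ref{bloch}). Such a term leaves Eq.~(\ref{total}) intact and can only shorten ${\bf a}$. By Eq.~(\ref{identity}), $X$ can pass through zero only when $|{\bf a}|\le a_c$. The reversed nuclear field then never exceeds $a_cB_{1/2}$ in magnitude, regardless of the current or the initial polarization.

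The waveforms that establish Eq.~(\ref{criterion}) consist of short pulses timed to the Larmor phases, as in synchronous optical pumping.\cite{Bell} While the current is off, the components $J_jn_{jz}$ are constant and, by Kronecker's theorem, the phases of the $\zeta_j$ come arbitrarily close to any prescribed values. We may therefore describe the state by the point with coordinates $J_jn_{jz}$, which lies in a box. A short pulse moves this point with velocity $(\tau_j)$, evaluated at phases of our choice. We call a state {\it accessible} if some choice of phases gives $|\zeta|<\tan\theta$.

The essential property of an accessible state in the interior of the box is that for any real $\lambda_j$, not all zero, there are phases for which $\Lambda=\sum_j\lambda_j\tau_j<0$. To see this, put $Z=\sum_j\lambda_j\zeta_j$ and $G={\rm Im}[(w_z+i)\zeta^*Z]$. A common shift of the phases leaves $G$ and $|\zeta|$ fixed. By Eqs.~(\ref{spin}) and (\ref{torque}), the minimum of $\Lambda$ over this shift is
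\begin{equation}
\Lambda_0=\frac{G\cos\theta}{1+|\zeta|^2}-\sin\theta\left|Z-\frac{G\zeta}{1+|\zeta|^2}\right|.\label{lambda}
\end{equation}
Now choose the relative phases that minimize $|\zeta|$. Either $\zeta=0$, or the largest $|\zeta_j|$ exceeds the sum of the others, in which case all $\zeta_j$ are collinear and can be taken real. In both cases $G=\zeta Z$, and
\[
\Lambda_0=\frac{\zeta Z\cos\theta-|Z|\sin\theta}{1+|\zeta|^2}.
\]
Because $|\zeta|<\tan\theta$, this is negative unless $Z=0$. If $Z=0$, we turn one $\zeta_l$ with $\lambda_l\ne0$ through a small angle $\epsilon$. Then $Z=i\epsilon\lambda_l\zeta_l+O(\epsilon^2)$ and $G=g\epsilon+O(\epsilon^2)$ for some real $g$, and we pick the sign of $\epsilon$ so that $g\epsilon\le0$. To first order, $G\zeta$ vanishes in the first case and is real in the second, where $Z$ is imaginary. The modulus in Eq.~(\ref{lambda}) is therefore at least $|\epsilon\lambda_l\zeta_l|-O(\epsilon^2)$, and again $\Lambda_0<0$.

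It follows that any path of accessible states can be traced as closely as desired. In a compact neighborhood of an interior path, continuity allows us to achieve $\Lambda\le-\kappa$ for all unit vectors $(\lambda_j)$, with a single $\kappa>0$. Take $(\lambda_j)$ along the displacement of the state from a nearby point of the path. Each sufficiently short pulse then reduces that displacement by at least $\kappa/2$ per unit $q$, so finitely many pulses carry the state through a chain of such points. A path on the boundary can be shifted into the interior, since accessibility is a strict inequality. All states near a corner are accessible, and a first weak pulse moves the initial corner into the interior because $s_+\ne0$.

It remains to exhibit the paths. Suppose that $a_j\le\sum_{l\ne j}a_l$, which holds for every isotope except possibly the first. We turn ${\bf n}_j$ from one pole to the other. Meanwhile we tilt the other isotopes away from their poles, and back, by the common angle that makes their combined transverse field equal in magnitude to that of isotope $j$. Opposite phases give $\zeta=0$, so the path is accessible. If instead $a_1$ exceeds the sum of the others, we use these moves to place the others antiparallel to ${\bf n}_1$ and then turn all isotopes together through $\pi$. Antiparallel spins give $|{\bf a}|=a_*<a_c$, so this path is accessible by Eq.~(\ref{identity}). The others can then be reset individually, which completes the proof of Eq.~(\ref{criterion}).

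The compensation is particularly effective in GaAs. At equal polarizations, the fields of $^{75}$As, $^{69}$Ga, and $^{71}$Ga are in the ratio $2.76:1.37:1.17$,\cite{Paget} so that $a_*$ is only 4\% of the total. Equation~(\ref{criterion}) then allows a total field about 24 times the threshold for a single isotope.

For a single isotope we can also find the optimal waveform. Let $n_z=\cos\chi$ and $R=[1+(h+a\cos\chi)^2]^{1/2}$, so that $|\zeta|=a\sin\chi/R$. Equation~(\ref{total}) gives
\[
\frac{d\chi}{dq}\le k\,\frac{R\sin\theta-a\sin\chi\cos\theta}{R^2+a^2\sin^2\chi},
\]
with equality when $\zeta$ is real and positive. The numerator is positive for all $\chi$ precisely when $a<a_c$. The infimum of the charge needed for reversal, over all waveforms, is therefore
\begin{equation}
q_{\rm min}=\frac1k\int_0^\pi\frac{1+h^2+a^2+2ha\cos\chi}{R\sin\theta-a\sin\chi\cos\theta}\,d\chi.\label{qmin}
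\end{equation}
It is approached by injecting one short pulse per Larmor period, at the instant when $\zeta>0$. For $a\to0$, Eq.~(\ref{qmin}) reduces to the area $\pi\sqrt{1+h^2}/(k\sin\theta)$ of an ordinary $\pi$ pulse, and it diverges as $a\to a_c$.

We now turn to a square well, in which each isotope has many groups with different couplings. Fix an isotope $\alpha$, and let $\mu(dk)$ be the distribution of its weights $a_j$ over $k$, in units where $0<k\le1$. The distribution may be discrete or continuous. Let $m$ be the largest weight carried by a single value of $k$, and let $(k_-,k_+)$ be any interval whose endpoints carry no weight. We will show that {\it the nuclei of isotope $\alpha$ with $k_-<k<k_+$ can be reversed, and all others left unchanged, if}
\begin{equation}
m<\tan\theta.\label{well}
\end{equation}
There is no condition on $h$ or on the total nuclear field, and none at all for a continuous distribution. The constant in Eq.~(\ref{well}) cannot be increased, as is shown by a single group with $a>\tan\theta$ and small $h$. In a symmetric well, an interval of $k$ is a pair of layers placed symmetrically about the center.

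The required current is
\begin{equation}
u(t)=\bar u\,\frac{1-|c|^2}{|1-ce^{i\omega_\alpha t}|^2},\label{wave}
\end{equation}
where $c(t)$ is a slowly varying complex number with $|c|<1$. This function is positive and has mean $\bar u$, and the mean of $ue^{-i\omega_\alpha t}$ is $\bar uc$. We work in the frame rotating at $\omega_\alpha$, with the other isotopes on the $z$ axis, and first average over a period. Since Eq.~(\ref{hanle}) is linear in ${\bf s}_0$, the average of $u{\bf s}$ is $\bar u\bar{\bf s}$, where $\bar{\bf s}-{\bf w}\times\bar{\bf s}$ has transverse component $c\sin\theta$ and longitudinal component $\cos\theta$. The modulation thus acts as a polarizer that can be steered within a cone. It also follows that modulation at $2\omega_\alpha$ has no effect at this order, so that the Hanle nonlinearity alone does not account for the harmonics seen in Ref.~\onlinecite{StrandAPL}.

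We use this freedom to cancel the response of the electrons, in the way that shaped pulses compensate radiation damping.\cite{Damping} Let ${\bf b}$ have components $b_+=ve^{i\phi}$ and $b_z=1$, with $v$ small and constant. Direct substitution shows that $\bar{\bf s}=\sigma{\bf b}$ if
\begin{eqnarray}
\sigma&=&\frac{\cos\theta}{1-{\rm Im}(a_+^*b_+)},\nonumber\\
c&=&\cot\theta\,\frac{ia_++(1-iw_z)b_+}{1-{\rm Im}(a_+^*b_+)}.\label{cancel}
\end{eqnarray}
Define $d\xi=\sigma\bar u\,dt$ and $\Delta=d\phi/d\xi$. In the frame that turns with $\phi$, the groups now evolve independently:
\begin{equation}
d{\bf n}/d\xi=(kv,\,0,\,k-\Delta)\times{\bf n}.\label{linear}
\end{equation}
The mean current supplies a Knight shift that labels the depth. We sweep $\Delta$ from $k_-$ to $k_+$ at the rate $d\Delta/d\xi=v^3$, which is an adiabatic passage\cite{Abragam} through the chosen layers. The point to be established is that the sweep never calls for $|c|\ge1$.

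Let $E$ and ${\bf e}$ be the magnitude and direction of the field in Eq.~(\ref{linear}). The vector ${\bf e}$ turns about the $y$ axis at the rate $kv^4/E^2$. In a frame that turns with it, the spin precesses about an axis inclined to ${\bf e}$ by the angle $\arctan(kv^4/E^3)$. This angle has at most one maximum during the sweep and never exceeds $v/k^2$. The angle between a spin and its instantaneous precession axis changes by no more than the arc described by that axis. A spin that starts at either pole therefore stays within
\begin{equation}
\delta(k)=\min\left\{\pi,\ \arctan\frac{kv}{|k-k_-|}+\frac{2v}{k^2}\right\}
\end{equation}
of whichever of $\pm{\bf e}$ is initially nearer. As $v\to0$, $\delta(k)\to0$ for every $k\ne k_-$, and $\int\delta\,d\mu\to0$ by dominated convergence. In the same limit, ${\bf e}$ ends opposite to its initial direction for $k_-<k<k_+$ and parallel to it outside this interval. The sweep thus produces the desired pattern.

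Only the groups near resonance have an appreciable transverse field. Since $kv/E\le\sqrt v$ whenever $|k-\Delta|>\sqrt v$,
\begin{eqnarray}
|a_+|&\le&\sup_\Delta\,\mu\left([\Delta-\sqrt v,\Delta+\sqrt v]\right)\nonumber\\
&&+\int(\sqrt v+\delta)\,d\mu
\end{eqnarray}
throughout the sweep. The right side tends to $m$ as $v\to0$. Because $w_z$ is bounded, Eq.~(\ref{cancel}) gives $\sigma\to\cos\theta$ and $|c|\le m\cot\theta+o(1)$, uniformly in time. Equation~(\ref{well}) therefore ensures that $|c|<1$ for small $v$. If $m<\frac12\tan\theta$, the sinusoidal current $\bar u[1+2{\rm Re}(ce^{i\omega_\alpha t})]$ is positive and can replace Eq.~(\ref{wave}).

To remove the averaging approximation, we fix $v$, compute $c(t)$ in advance along the solution of Eq.~(\ref{linear}), and insert it in Eq.~(\ref{wave}). View each isotope in its own rotating frame. The averaged solution satisfies Eq.~(\ref{bloch}) up to terms of order $\bar u$ that oscillate at the frequencies $l\omega_\alpha$ with integer $l\ne0$, or $l\omega_\alpha-\omega_\beta$ for another isotope $\beta$. These frequencies are bounded away from zero, and an integration by parts shows that the time integral of the residual is $O(\bar u/\omega_\alpha)$. The right side of Eq.~(\ref{bloch}) in these frames has a Lipschitz constant proportional to $u$, and the total charge is independent of $\bar u$. By Gronwall's inequality, the exact and averaged solutions differ by $O(\bar u/\omega_\alpha)$, which vanishes as $\bar u\to0$. This completes the proof of Eq.~(\ref{well}).

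Nothing in the argument required the spins to start at the same pole. Sweeps can therefore be concatenated, with the accuracy of each chosen after the waveforms that follow it have been fixed. If Eq.~(\ref{well}) holds for each isotope, any finite pattern of reversed layers can be written, independently for each isotope.

The conditions for observing these effects warrant some discussion. In a 100~\AA\ Fe/Al$_{0.1}$Ga$_{0.9}$As/GaAs QW device, $B_{1/2}=2.4$~kG and the nuclear field is about 4~kG, compared with 111~kG at full polarization.\cite{StrandPRB} The total field is thus about 1.7 Hanle widths, and the response of the electrons cannot be neglected. For a hard-wall envelope and uniform polarization, however, the strongest pair of As planes carries only about 6\% of this field. Then $m\approx0.1$, and Eq.~(\ref{well}) holds for $\theta$ above about $6^\circ$.

The practical restriction is dephasing. If dipolar, quadrupolar, and relaxation terms of magnitude at most $\Gamma$ are added to Eq.~(\ref{bloch}), the same Gronwall estimate gives an additional error $O(\Gamma q/\bar u)$. The sweep therefore requires $\Gamma\ll k\bar u\ll\omega_\alpha$, which places the Knight field between the local and applied fields. The constants depend on the waveform and can be large. Fine resolution is also costly, since two groups of one isotope separate in angle at a rate of at most $u|k_j-k_l|$ and need $q\ge\pi/|k_j-k_l|$ to become antiparallel. For scale, the As nuclei in the device above carry $J\approx1.2\times10^{15}$~cm$^{-2}$. With $S_0=0.15$ and $\theta=60^\circ$, the bound following Eq.~(\ref{total}) requires at least 10~mC/cm$^2$ to reverse them, or 100~A/cm$^2$ over 100~$\mu$s. This is ten times the current density quoted in Ref.~\onlinecite{StrandAPL}, and we do not claim that coherent reversal is possible under the conditions of that experiment.

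The results presented here extend current-driven NMR from the depolarization of a whole isotope to its complete and selective reversal. The reaction of the nuclear field on the electrons sets a sharp limit when the coupling is uniform, and this limit can be evaded by using the other isotopes or the shape of the electron wavefunction. Given a sufficiently strong current pulse, a single ferromagnetic contact could both polarize the nuclei in a square well and write a depth profile into them.

\begin{thebibliography}{99}

\bibitem{StrandPRL}
J.~Strand {\it et~al.}, Phys. Rev. Lett. {\bf 91}, 036602 (2003).

\bibitem{Chan}
M.~K.~Chan {\it et~al.}, Phys. Rev. B {\bf 80}, 161206(R) (2009).

\bibitem{StrandAPL}
J.~Strand {\it et~al.}, Appl. Phys. Lett. {\bf 83}, 3335 (2003); cond-mat/0307512.

\bibitem{StrandPRB}
J.~Strand {\it et~al.}, Phys. Rev. B {\bf 72}, 155308 (2005).

\bibitem{Poggio}
M.~Poggio {\it et~al.}, Phys. Rev. Lett. {\bf 91}, 207602 (2003).

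\bibitem{Uemura}
T.~Uemura {\it et~al.}, Phys. Rev. B {\bf 91}, 140410(R) (2015).

\bibitem{Makhonin}
M.~N.~Makhonin {\it et~al.}, Phys. Rev. B {\bf 82}, 161309(R) (2010); J.~G.~Kempf, Ph.D. thesis, California Institute of Technology (2001).

\bibitem{Kalevich}
V.~K.~Kalevich {\it et~al.}, Sov. Phys. Solid State {\bf 22}, 703 (1980); E.~A.~Zhukov {\it et~al.}, Phys. Rev. B {\bf 90}, 085311 (2014).

\bibitem{Kavokin}
K.~V.~Kavokin, arXiv:2605.14934.

\bibitem{Boross}
P.~Boross, G.~Sz\'echenyi, and A.~P\'alyi, arXiv:1707.00581.

\bibitem{Ensemble}
J.-S.~Li and N.~Khaneja, Phys. Rev. A {\bf 73}, 030302(R) (2006); R.~Robin, N.~Augier, U.~Boscain, and M.~Sigalotti, arXiv:2003.05831.

\bibitem{OO}
{\em Optical Orientation}, edited by F.~Meier and B.~P.~Zakharchenya (North-Holland, Amsterdam, 1984).

\bibitem{Slonczewski}
J.~C.~Slonczewski, J. Magn. Magn. Mater. {\bf 159}, L1 (1996).

\bibitem{Kornack}
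T.~W.~Kornack and M.~V.~Romalis, Phys. Rev. Lett. {\bf 89}, 253002 (2002); see also {\it Separating the Spin-Exchange Coupled Bloch Equations by Adiabatic Elimination}, arXiv:2612.45599.

\bibitem{Bell}
W.~E.~Bell and A.~L.~Bloom, Phys. Rev. Lett. {\bf 6}, 280 (1961).

\bibitem{Paget}
D.~Paget {\it et~al.}, Phys. Rev. B {\bf 15}, 5780 (1977).

\bibitem{Damping}
W.~S.~Warren, S.~L.~Hammes, and J.~L.~Bates, J. Chem. Phys. {\bf 91}, 5895 (1989); C.~Altafini, P.~Cappellaro, and D.~Cory, Syst. Control Lett. {\bf 59}, 782 (2010). For optimal control with radiation damping, see Y.~Zhang {\it et~al.}, J. Chem. Phys. {\bf 134}, 054103 (2011), and Q.~Ansel {\it et~al.}, arXiv:1807.01461.

\bibitem{Abragam}
A.~Abragam, {\it The Principles of Nuclear Magnetism} (Oxford University Press, Oxford, 1961).

\end{thebibliography}
\end{document}
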